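\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Proof of Uniqueness and Optimal Mixing\\ in the Bipartite Hardcore Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu and Yin (FOCS 2023) studied the hardcore model on bipartite graphs in
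which only one side has degrees bounded by $\Delta$. For fugacities below the
tree threshold $\lambda_c(\Delta)$, they proved uniqueness, gave a nearly linear
time sampler, and showed that the Glauber dynamics mixes in $\widetilde O(n^3)$
steps.

We give a short proof of all three theorems. Uniqueness follows from two tangent
lines. The other two theorems follow from one inequality for the covariance
between an increasing function and a linear function. Apart from textbook
probability, the only outside result used is the FKG inequality. The proof also
gives a better bound: when $\lambda\le(1-\delta)\lambda_c(\Delta)$, the standard
Glauber dynamics mixes from every initial state in $\e^{O(1/\delta)}\,n\log n$
steps, whatever the degrees on the other side.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether independent sets in bipartite graphs can be approximately counted in
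polynomial time (\#BIS) is a long-standing question~\cite{DGGJ04}. Its weighted
form concerns the \emph{hardcore distribution} $\mu$ with fugacity $\lambda>0$,
which gives each independent set $I$ of a graph probability proportional to
$\lambda^{|I|}$. On graphs of maximum degree $\Delta\ge3$, the complexity of this
model changes at
\[
 \lambda_c(\Delta):=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}.
\]
Approximate counting is tractable below this value~\cite{Wei06}. Above it, the
problem is NP-hard on general graphs~\cite{Sly10,SS14} and \#BIS-hard on
bipartite graphs~\cite{CGG16}.

For a bipartite graph $G=((L,R),E)$, a degree bound on $L$ alone is enough.
Liu and Lu~\cite{LL15} discovered this for $\lambda=1$ and $\Delta\le5$.
Chen, Liu and Yin~\cite{CLY23} extended it to all $\lambda<\lambda_c(\Delta)$.
Their proof first locates the fixpoints of a two-step tree recursion through
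implicit functions. It then passes through spectral and entropic independence, a
coupling with burn-in for a subcritical model, and several Markov chain
comparisons. We prove their three main theorems by a more direct route.

\paragraph{Uniqueness from two tangent lines:}
The one-sided uniqueness condition quantifies over all branching numbers on $R$.
We show that every one of them is controlled by a single number $\rho$, the
contraction rate of the ordinary one-step recursion on the regular tree. The
proof compares a convex and a concave function with their tangents at the
fixpoint of that recursion.

\paragraph{Optimal mixing from a covariance inequality:}
The bipartite model is monotone. To prove mixing, it therefore suffices to show
that the expectation of one strictly increasing function $N$ forgets the initial
state. For a suitable linear $N$, we show that a step of the Glauber dynamics
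shrinks $\Cov(f,N)$ by a factor $1-\Omega(1/n)$ for every increasing $f$. This
gives $O(n\log n)$ mixing. No entropy estimate and no separate analysis of a
subcritical regime are needed.

\paragraph{The sampler:}
With this mixing time, the Glauber dynamics is itself a nearly linear time
sampler, so no second algorithm has to be analyzed.

\section{Main results and technical overview}

Throughout, $G=((L,R),E)$ has $n\ge1$ vertices, and each vertex of $L$ has degree
at most $\Delta=d+1$, where $d\ge1$ is an integer. Degrees in $R$ are arbitrary.

\begin{definition}[\cite{CLY23}]
For $\delta\in[0,1)$, the pair $(\lambda,d)$ is \emph{$\delta$-unique} if, for
every real $w>0$, each fixpoint $x>0$ of
$F_w(x):=\lambda\bigl(1+\lambda(1+x)^{-w}\bigr)^{-d}$ has $F_w'(x)\le1-\delta$.
\end{definition}

Let $\xi$ be the unique positive solution of $\xi(1+\xi)^d=\lambda$, and put
\[
 \rho:=\frac{d\,\xi}{1+\xi},\qquad M:=(1+\lambda)^\Delta,\qquad
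 q:=\frac{\lambda}{1+\lambda}.
\]
We will often use Bernoulli's inequality in the form $1+\lambda\Delta\le M$.
The first theorem says that $\rho$ determines the uniqueness gap up to a factor
of two.

\begin{theorem}\label{thm:unique}
Let $\delta\in[0,1)$.
\begin{enumerate}
\item If $\rho\le1-\delta$, then $(\lambda,d)$ is $\delta$-unique. Conversely, if
$(\lambda,d)$ is $\delta$-unique, then $\rho^2\le1-\delta$.
\item Let $\Delta\ge3$. If $\lambda\le(1-\delta)\lambda_c(\Delta)$, then
$\rho\le1-\delta/4$, so $(\lambda,d)$ is $\frac\delta4$-unique. If
$\lambda>\lambda_c(\Delta)$, then $\rho>1$, so $(\lambda,d)$ is not $0$-unique.
\end{enumerate}
\end{theorem}

The Glauber dynamics has transition matrix $P=\frac1n\sum_{z\in L\cup R}P_z$,
where $P_z$ resamples the state of $z$ from $\mu$ given all other vertices. Let
$\tmix(\eps)$ be the least $t$ for which $P^t(I,\cdot)$ is within total variation
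distance $\eps$ of $\mu$ for every initial state $I$. When $\rho<1$, put
\[
 A:=\frac{M^{3/2}}{1-\rho},\qquad K:=2M^3\e^{2A}.
\]

\begin{theorem}\label{thm:mix}
Let $\delta,\eps\in(0,1)$. Suppose that $(\lambda,d)$ is $\delta$-unique, or that
$\Delta\ge3$ and $\lambda\le(1-\delta)\lambda_c(\Delta)$. Then
$K\le2M^3\exp(8M^{3/2}/\delta)$ and
\[
 \tmix(\eps)\le\Bigl\lceil Kn\log\frac{Mn}{\eps}\Bigr\rceil .
\]
If $\Delta\ge3$, then $M\le\e^{12}$, and hence $K=\e^{O(1/\delta)}$ with an
absolute implied constant.
\end{theorem}

\begin{corollary}\label{cor:sample}
Under the same hypotheses, one can sample from $\mu$ within total variation
distance $\eps$ in time $O\bigl(\Delta Kn\log(Mn/\eps)\bigr)$.
\end{corollary}

\begin{remark}
These results contain Theorems~2, 3 and~5 of~\cite{CLY23}. The first of those is
the implication in Theorem~\ref{thm:unique}(2), with $\delta/10$ in place of
$\delta/4$. The other two bound the sampling time and the mixing time by
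\[
 \beta^{O(C/\delta)}\,n\log^2\frac1\eps
 \qquad\text{and}\qquad
 \beta^{O(C/\delta)}\,n^2\Bigl(n\log\frac{1+\lambda}{\min\{1,\lambda\}}
 +\log\frac1\eps\Bigr).
\]
Here $\beta=(\Delta\log n)/\lambda$, and $C$ is an absolute constant for
$\Delta\ge3$ and equals $(1+\lambda)^{10}$ for $\Delta=2$. These bounds are
asymptotic, so we read them with $\beta\ge2$ and $\eps\le1/2$. Then each of $K$,
$M$ and $\Delta\log n=\lambda\beta$ is at most $\beta^{O(C/\delta)}$, and both
bounds follow from ours. The paper~\cite{CLY23} also has results for unequal
fugacities on the two sides, which we neither use nor reprove.
\end{remark}

\subsection{Tree-uniqueness through one inequality}

For $r>0$ and $y\in(0,\lambda]$, define
\[
 g(r):=\frac{1+r}{r}\log(1+r),\qquad
 h(y):=\frac{y}{1+y}\log\frac{\lambda}{y},
\]
and extend $h$ continuously by $h(0):=0$.

\begin{lemma}\label{lem:tangent}
Assume $\rho\le1$. If $y_1,\dots,y_d\in[0,\lambda]$ and
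$r\ge\lambda\prod_{i=1}^d(1+y_i)^{-1}$, then
\[
 \sum_{i=1}^d h(y_i)\le\rho\,g(r).
\]
\end{lemma}

Taking all $y_i$ equal gives the bound on $F_w'$ in Theorem~\ref{thm:unique}. The
general case bounds influences in finite graphs, as we explain next.

\subsection{Total influence on one side}

For an induced subgraph $H$ of $G$, let $\mu_{H,x}$ be the hardcore distribution
on $H$ with fugacity $x$ on $L$ and fugacity $\lambda$ on $R$. Let $m_H(x)$ be the
expectation of $|I\cap L|$ under $\mu_{H,x}$.

\begin{lemma}\label{lem:influence}
Assume $\rho<1$. For every induced subgraph $H$, every vertex $v\in L$ of $H$,
and every $x\ge\lambda$,
\[
 m_H(x)-m_{H-v}(x)\le\Psi(x):=\frac{x}{1+x}+\frac{Ax}{(1+x)^{3/2}}.
\]
\end{lemma}

The first term of $\Psi$ is the exact value for an isolated vertex. The second
term has a finite integral against $\mathrm dx/x$. This will let us raise the
fugacity on $L$ all the way to infinity at constant cost.

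\subsection{A covariance inequality for increasing functions}

Order the independent sets of $G$ by the coordinates
\[
 s_v(I):=\one[v\in I]\quad(v\in L),\qquad s_u(I):=\one[u\notin I]\quad(u\in R).
\]
The largest state is $L$ and the smallest is $R$. ``Increasing'' always means
nondecreasing in this order. Expectations and covariances of functions of $I$ are
under $\mu$ unless indicated otherwise. Our test function is
\[
 N:=\sum_{z\in L\cup R}c_zs_z,\qquad
 c_v:=1\quad(v\in L),\qquad c_u:=1+\lambda\deg(u)\quad(u\in R).
\]

\begin{lemma}\label{lem:cov}
Assume $\rho<1$. Every increasing function $f$ satisfies
\[
 \Cov(f,N)\le K\,\mathcal E(f),\qquad\text{where}\quad
 \mathcal E(f):=n\,\E[(f-Pf)N].
\]
\end{lemma}

The contribution of $L$ to $\Cov(f,N)$ is bounded by an interpolation based on
Lemma~\ref{lem:influence}. The contribution of $R$ is then reduced to that of $L$.

\subsection{Proof of Theorem~\ref{thm:mix} and Corollary~\ref{cor:sample}}

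\begin{proof}[Proof of Theorem~\ref{thm:mix}]
By Theorem~\ref{thm:unique}, either hypothesis implies $1-\rho\ge\delta/4$, which
gives the bound on $K$. If $\Delta\ge3$, it also implies
$\lambda<\lambda_c(\Delta)$. Hence
$\lambda\Delta\le\frac{d+1}{d-1}\bigl(1+\frac1{d-1}\bigr)^d\le3\cdot4$, and
$M\le\e^{12}$.

For each $z$, the function $P_zs_z$ is increasing. Couple the chains from all
initial states by choosing the same vertex $z$ and the same uniform
$\omega\in[0,1]$, and setting $s_z$ to $1$ exactly when $\omega\le P_zs_z$. This
coupling preserves the order. In particular, $Pf$ is increasing whenever $f$ is.
For such $f$, Lemma~\ref{lem:cov} gives
\begin{equation}\label{eq:decay}
 \Cov(Pf,N)=\Cov(f,N)-\frac{\mathcal E(f)}{n}
 \le\Bigl(1-\frac1{Kn}\Bigr)\Cov(f,N).
\end{equation}

Take $f(I):=\one[I=L]/\mu(L)-\one[I=R]/\mu(R)$, which is increasing and has mean
zero. Let $X_t$ and $Y_t$ be the coupled chains started from $L$ and from $R$. By
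reversibility,
\[
 \Cov(P^tf,N)=\E[f\cdot P^tN]=\E[N(X_t)-N(Y_t)].
\]
At $t=0$ this equals $\sum_zc_z=n+\lambda|E|\le Mn$. Since all $c_z\ge1$,
iterating \eqref{eq:decay} yields
\[
 \Pr[X_t\ne Y_t]\le\E[N(X_t)-N(Y_t)]\le Mn\,\e^{-t/(Kn)}.
\]
Every other chain, including a stationary one, lies between $Y_t$ and $X_t$. So
the right side bounds the distance to $\mu$ from every initial state.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
Run the dynamics from the empty set for $\lceil Kn\log(Mn/\eps)\rceil$ steps,
storing for each vertex of $R$ its number of occupied neighbors. An update in $R$
reads one counter. An update in $L$ inspects at most $\Delta$ neighbors and
changes their counters. Each step thus takes $O(\Delta)$ time.
\end{proof}

\section{Related works and discussions}

\paragraph{The bipartite hardcore model}
We know of two improvements on~\cite{CLY23}. Chen and Feng~\cite{CF25} proved
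$\widetilde O(n)$ mixing from an extremal state when the degrees in $R$ are
$O(\Delta)$. Feng and Yang~\cite{FY25} allowed arbitrary degrees in $R$. They
proved $\widetilde O(n^2)$ mixing from the state $R$, and $\widetilde O(n)$ mixing
from the empty set for the dynamics of the marginal on $L$. Both works combine
monotonicity with a comparison to an easier regime, using coupling independence
and entropic independence respectively. Theorem~\ref{thm:mix} matches the
$O_\delta(n\log n)$ bound known when all degrees are at most
$\Delta$~\cite{CE22,CFYZ22}. For fixed $\lambda$, this order is optimal even for
the edgeless graph.

\paragraph{Correlation decay}
The functions $g$ and $h$ come from the potential $\log\log(1+r)$ of Liu and
Lu~\cite{LL15}. The concavity of $h$ used below is their symmetrization argument,
which also appears in~\cite{CLY23}. The recursion \eqref{eq:rec} is
Weitz's~\cite{Wei06}, and the idea of bounding total influence by contraction is
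due to Chen, Liu and Vigoda~\cite{CLV20}. What we add is the tangent-line proof
of contraction, with the explicit rate $\rho$.

\paragraph{Field dynamics, localization and monotonicity}
The random set $U_\theta$ of Section~\ref{sec:left} is the set resampled by the
field dynamics of Chen, Feng, Yin and Zhang~\cite{CFYZ21}, oriented as
in~\cite{CLY23}. Varying $\theta$ continuously gives the negative-fields
localization of Chen and Eldan~\cite{CE22}, and \eqref{eq:derivative} is a bilinear
form of the variance computation for that process; see also~\cite{CCYZ25}. Passing
to a limit in which the field dynamics becomes a single-site chain is an idea
of~\cite{CCC25}. The spectral criterion of~\cite{CCC25} now has a short
proof~\cite{GJM26}, but it requires a bound on the least adjacency eigenvalue,
which is unavailable here. The monotone coupling is standard~\cite{PW96}, and
following an increasing density along a monotone chain is the method of Peres
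and Winkler~\cite{PW13} and of Fill and Kahn~\cite{FK13}.

Our departure from these works is to localize $\Cov(f,|I\cap L|)$ for increasing
$f$, in place of a variance or an entropy. The FKG inequality then lets an
influence bound be applied term by term. The degree weights in $N$ carry the
result over to $R$.

\section{Organization of the paper}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:unique} proves
Lemma~\ref{lem:tangent} and Theorem~\ref{thm:unique}, and
Section~\ref{sec:influence} proves Lemma~\ref{lem:influence}.
Sections~\ref{sec:left} and~\ref{sec:both} prove Lemma~\ref{lem:cov}.

\section{Preliminaries}\label{sec:prelim}

We write $\Gamma_z$ for the neighborhood of $z$ in $G$, and $J+z$ and $J-z$ for
adding and removing one element. Logarithms are natural.

\paragraph{Marginal ratios}
Let $Z_H$ be the partition function of $\mu_{H,x}$. Conditioning on $z\notin I$
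turns $\mu_{H,x}$ into $\mu_{H-z,x}$, so the odds that $z$ is occupied are
$r_{H,z}:=Z_H/Z_{H-z}-1$. Let $z$ have fugacity $\lambda_z\in\{x,\lambda\}$ and
neighbors $z_1,\dots,z_k$ in $H$, and let $H_i:=H-\{z,z_1,\dots,z_{i-1}\}$.
Telescoping gives
\begin{equation}\label{eq:rec}
 r_{H,z}=\lambda_z\frac{Z_{H_{k+1}}}{Z_{H_1}}
 =\lambda_z\prod_{i=1}^k(1+r_{H_i,z_i})^{-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:range}
 0<r_{H,u}\le\lambda\quad(u\in R),\qquad x/M\le r_{H,v}\le x\quad(v\in L).
\end{equation}

\paragraph{Positive correlations}
We use the following theorem of Fortuin, Kasteleyn and Ginibre.

\begin{fact}[FKG inequality~\cite{FKG71}]
Let $\pi$ be a probability distribution on a finite distributive lattice with
$\pi(I\vee J)\,\pi(I\wedge J)\ge\pi(I)\,\pi(J)$ for all $I,J$. Then
$\Cov_\pi(f,f')\ge0$ for all increasing $f,f'$.
\end{fact}

Independent sets are closed under taking the union on one side and the
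intersection on the other. They therefore form a distributive lattice in our
order, and $\mu_{H,x}$ satisfies the hypothesis with equality. The same holds
after conditioning on the states of some vertices.

Consequently, for increasing $f,f'$ and $v\in L$, the law of total covariance
gives
\[
 \Cov(f,f')=\E\bigl[\Cov(f,f'\mid s_v)\bigr]
 +\frac{\Cov(f,s_v)\,\Cov(f',s_v)}{\Var(s_v)}
 \ge\mu(v\notin I)\,\Cov(f,f'\mid v\notin I).
\]
Repeating this in $G-v$, and so on, we obtain for every $W\subseteq L$
\begin{equation}\label{eq:delete}
 \mu(I\cap W=\emptyset)\,\Cov(f,f'\mid I\cap W=\emptyset)\le\Cov(f,f').
\end{equation}

\paragraph{The Dirichlet form}
For an increasing function $f$ and a vertex $z$, put
\[
 \nabla_z:=\sum_J\mu(J)\,|f(J+z)-f(J)|,
\]
where $J$ ranges over the sets with $z\notin J$ and $J+z$ independent. The pair
$\{J,J+z\}$ has mass $(1+\lambda)\mu(J)$, and within it $z$ is occupied with
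probability $q$. The covariance of $f$ and $s_z$ conditioned on this pair is
$q(1-q)|f(J+z)-f(J)|$. Also $\E[(f-P_zf)s_{z'}]=0$ for $z'\ne z$. Hence
\begin{equation}\label{eq:dirichlet}
 \E[(f-P_zf)s_z]=\E[f\,(s_z-P_zs_z)]=q\nabla_z,\qquad
 \mathcal E(f)=q\sum_zc_z\nabla_z.
\end{equation}

\section{The one-sided uniqueness threshold}\label{sec:unique}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Put $\ell:=\log(1+\xi)$ and $\kappa:=1-\ell/\xi>0$. Note that
$\log(\lambda/\xi)=d\ell$ and $\rho\,g(\xi)=d\ell$.

The derivative of $g$ with respect to $\log r$ is $1-\log(1+r)/r$, which increases
with $r$. So $g$ is convex in $\log r$, and its tangent at $r=\xi$ gives
\begin{equation}\label{eq:g}
 g(r)\ge g(\xi)+\kappa\log(r/\xi).
\end{equation}

The derivative of $h$ with respect to $b:=\log(1+y)$ is
$\frac{\log(\lambda/y)}{1+y}-1$, which decreases on $(0,\lambda]$. So $h$ is
concave in $b$. At $y=\xi$ its value is $\rho\ell$ and its slope is
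$\rho(1-\kappa)-1$. Thus, for $y\in[0,\lambda]$,
\begin{equation}\label{eq:h}
\begin{aligned}
 h(y)&\le\rho\ell+(1-\rho+\rho\kappa)(\ell-b)\\
 &=\ell+\rho\kappa(\ell-b)-(1-\rho)b\;\le\;\ell+\rho\kappa(\ell-b).
\end{aligned}
\end{equation}

The hypothesis on $r$ says that $\sum_i(\ell-\log(1+y_i))\le\log(r/\xi)$. Summing
\eqref{eq:h} over $y_1,\dots,y_d$ and applying \eqref{eq:g}, we get
\[
 \sum_{i=1}^dh(y_i)\le d\ell+\rho\kappa\log(r/\xi)
 =\rho\bigl(g(\xi)+\kappa\log(r/\xi)\bigr)\le\rho\,g(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(1) Let $x$ be a fixpoint of $F_w$ and put $y:=\lambda(1+x)^{-w}$. Then
$x=\lambda(1+y)^{-d}$ and $w=\log(\lambda/y)/\log(1+x)$, so
\[
 F_w'(x)=dw\cdot\frac{x}{1+x}\cdot\frac{y}{1+y}=\frac{d\,h(y)}{g(x)}.
\]
If $\rho\le1$, this is at most $\rho$ by Lemma~\ref{lem:tangent}. For the converse,
take $w=d$. Then $x=\xi$ is a fixpoint, $y=\xi$, and $F_d'(\xi)=\rho^2$.

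(2) Substituting $\xi=\rho/(d-\rho)$ into $\lambda=\xi(1+\xi)^d$ gives
\[
 \frac{\lambda}{\lambda_c(\Delta)}=\rho\Bigl(\frac{d-1}{d-\rho}\Bigr)^{d+1}.
\]
The right side increases with $\rho\in(0,d)$ and equals $1$ at $\rho=1$. Hence
$\lambda\le\lambda_c(\Delta)$ if and only if $\rho\le1$. In that case, with
$\eta:=1-\rho\in[0,1)$ and $d\ge2$, Bernoulli's inequality gives
\[
 \frac{\lambda}{\lambda_c(\Delta)}
 \ge(1-\eta)\Bigl(1-\frac{\eta}{d-1}\Bigr)^{d+1}
 \ge1-\eta-\frac{d+1}{d-1}\,\eta\ge1-4\eta.
\]
So $\lambda\le(1-\delta)\lambda_c(\Delta)$ forces $\eta\ge\delta/4$.
\end{proof}

\section{Total influence via contraction}\label{sec:influence}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Let $D:=x\frac{\mathrm d}{\mathrm dx}$, $r:=r_{H,v}$ and
$a:=\log(1+r)=\log(Z_H/Z_{H-v})$. Since $m_H=D\log Z_H$, the quantity to be
bounded is $Da$.

Let $u_1,\dots,u_k$ be the neighbors of $v$ in $H$. Applying \eqref{eq:rec} at $v$
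and then at each $u_i$, we obtain
\[
 r=x\prod_{i=1}^k(1+y_i)^{-1},\qquad y_i=\lambda\e^{-\tau_i},\qquad
 \tau_i=\sum_ja_{ij}.
\]
Here $a_{ij}=\log(1+r_{H_{ij},v_{ij}})$ for a neighbor $v_{ij}\in L$ of $u_i$ and a
smaller induced subgraph $H_{ij}$ that does not contain $u_i$. In particular,
$v_{ij}$ has degree at most $d$ in $H_{ij}$. Differentiating,
\[
 Da=\frac{r}{1+r}\Bigl(1+\sum_{i=1}^k\frac{y_i}{1+y_i}\sum_jDa_{ij}\Bigr).
\]

We prove the following two bounds together, by induction on the number of
vertices of $H$:
\begin{align}
 Da&\le\frac{r}{1+r}\Bigl(1+\frac1{1-\rho}\sum_{i=1}^kh(y_i)\Bigr),
 \label{eq:Da1}\\
 Da&\le\frac{a}{1-\rho}\qquad\text{if }k\le d.\label{eq:Da2}
\end{align}
By induction, \eqref{eq:Da2} holds for each $a_{ij}$. Therefore
$\sum_jDa_{ij}\le\tau_i/(1-\rho)$, and \eqref{eq:Da1} follows because
$\tau_i=\log(\lambda/y_i)$. If $k\le d$, pad $y_1,\dots,y_k$ with zeros. As
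$x\ge\lambda$, Lemma~\ref{lem:tangent} gives $\sum_ih(y_i)\le\rho\,g(r)$. Using
$\frac r{1+r}\le a$ and $\frac r{1+r}\,g(r)=a$ in \eqref{eq:Da1}, we get
$Da\le a+\frac{\rho a}{1-\rho}$. This is \eqref{eq:Da2}.

It remains to estimate \eqref{eq:Da1} for any $k\le\Delta$. If the sum defining
$\tau_i$ is empty, then $h(y_i)=0$. Otherwise \eqref{eq:range} gives
$\e^{\tau_i}\ge1+x/M\ge(1+x)/M$, and so
\[
 h(y_i)\le\lambda\tau_i\e^{-\tau_i}\le\lambda\e^{-\tau_i/2}
 \le\lambda\sqrt{M/(1+x)}.
\]
Since $k\lambda\le M$ and $r\le x$, we conclude that
$Da\le\frac{x}{1+x}\bigl(1+A(1+x)^{-1/2}\bigr)=\Psi(x)$.
\end{proof}

\section{The covariance inequality on one side}\label{sec:left}

From now on, $\rho<1$ and $f$ is a fixed increasing function. Write $S:=I\cap L$.
For $v\in L$, let $I^v:=(I\setminus\Gamma_v)\cup\{v\}$ be the result of forcing $v$
into $I$.

\begin{lemma}\label{lem:left}
$\displaystyle\Cov(f,|S|)\le q\,\e^{2A}\sum_{v\in L}\E[f(I^v)-f(I)]$.
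\end{lemma}

\begin{proof}
Draw $I\sim\mu$ and, independently, uniform labels $\omega_v\in[0,1]$ for
$v\in L$. For $\theta\in(0,1]$, let
\[
 U_\theta:=S\cup\{v\in L:\omega_v\le\theta\}.
\]
For $\theta'<\theta$ and $S\subseteq U'\subseteq U\subseteq L$, the probability of
drawing $I$ with $U_{\theta'}=U'$ and $U_\theta=U$ is
\[
 \mu(I)\,(\theta')^{|U'|-|S|}\,(\theta-\theta')^{|U\setminus U'|}\,
 (1-\theta)^{|L\setminus U|}.
\]
Put $\pi_{U,\theta}:=\mu_{G[U\cup R],\,\lambda/\theta}$. The formula shows that,
given $U_{\theta'}=U'$, the law of $I$ is $\pi_{U',\theta'}$, whether or not
$U_\theta$ is also given. Also $U_1=L$ and $\pi_{L,1}=\mu$. Let $f_{U,\theta}$ and
$m_{U,\theta}$ be the means of $f$ and $|S|$ under $\pi_{U,\theta}$, and define
\[
 \varphi(\theta):=\E\bigl[\Cov(f,|S|\mid U_\theta)\bigr].
\]
All these are rational functions of $\theta$ without poles in $(0,1]$, and
$\varphi(1)=\Cov(f,|S|)$.

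\medskip\noindent\textbf{The derivative of $\varphi$.}
Fix $\theta$, let $\theta'=(1-\eta)\theta$ with $\eta\downarrow0$, and write
$U=U_\theta$ and $U'=U_{\theta'}$. By the law of total covariance,
\[
 \varphi(\theta)-\varphi(\theta')
 =\E\bigl[(f_{U,\theta}-f_{U',\theta'})(m_{U,\theta}-m_{U',\theta'})\bigr].
\]
Given $I$ and $U$, the set $U'$ arises by deleting each vertex of $U\setminus S$
independently with probability $\eta$. If nothing is deleted, both factors are
$O(\eta)$. Two or more deletions have probability $O(\eta^2)$. Given $U$, the event
$U'=U-v$ has probability $\eta\,\pi_{U,\theta}(v\notin I)+O(\eta^2)$, and replacing
$\theta'$ by $\theta$ changes each factor by $O(\eta)$. Dividing by $\eta$ and
taking the limit,
\begin{equation}\label{eq:derivative}
 \theta\,\varphi'(\theta)=\E\sum_{v\in U}\pi_{U,\theta}(v\notin I)\,
 (f_{U,\theta}-f_{U-v,\theta})\,(m_{U,\theta}-m_{U-v,\theta}).
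\end{equation}
The product of the first two factors is $\Cov_{\pi_{U,\theta}}(f,s_v)$, which is
nonnegative by FKG. The third factor is at most $\Psi(\lambda/\theta)$ by
Lemma~\ref{lem:influence}. Since $\sum_{v\in U}s_v=|S|$, it follows that
\[
 \theta\,\varphi'(\theta)\le\Psi(\lambda/\theta)\,\varphi(\theta).
\]
Integrating, and using $\int_0^\infty(1+x)^{-3/2}\,\mathrm dx=2$ and
$\varphi\ge0$, we get
\begin{equation}\label{eq:gronwall}
 \varphi(1)\le\varphi(\theta)
 \exp\Bigl(\int_\lambda^{\lambda/\theta}\Psi(x)\,\frac{\mathrm dx}{x}\Bigr)
 \le\frac{\varphi(\theta)}{\theta}\cdot\frac{\theta+\lambda}{1+\lambda}\cdot\e^{2A}.
\end{equation}

\medskip\noindent\textbf{The limit $\theta\to0$.}
Given $U=U_\theta$, the sum $|S|+|U\setminus S|$ is constant. Therefore
\[
 \varphi(\theta)=\E\bigl[(f_{U,\theta}-f(I))\cdot|U\setminus S|\bigr].
\]
The case $U=S$ contributes nothing, and $|U\setminus S|\ge2$ has probability
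$O(\theta^2)$. Given $I$, each event $U=S+v$ with $v\in L\setminus S$ has
probability $\theta+O(\theta^2)$. As $\theta\to0$, the fugacity $\lambda/\theta$
tends to infinity, so $\pi_{S+v,\theta}$ tends to $\mu$ conditioned on having left
part $S+v$.

This limit is the law of $I^v$ given $S$, because under $\mu$, given the left
part, the unblocked vertices of $R$ are occupied independently with probability
$q$. Since $I^v=I$ for $v\in S$, we obtain
\[
 \lim_{\theta\to0}\frac{\varphi(\theta)}{\theta}=\sum_{v\in L}\E[f(I^v)-f(I)].
\]
Letting $\theta\to0$ in \eqref{eq:gronwall} proves the lemma.
\end{proof}

\begin{corollary}\label{cor:left}
$\Cov(f,|S|)\le M\e^{2A}\,\mathcal E(f)$.
\end{corollary}

\begin{proof}
Fix $v\in L$. If $v\notin I$, go from $I$ to $I^v$ by removing the occupied
neighbors of $v$ one at a time and then adding $v$. A path that uses the step
$J\to J+v$ starts at $J$ together with a subset of $\Gamma_v$. Such starting states
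have total mass at most $M\mu(J)$. A path that uses the step $J+u\to J$ starts at
$J+u$ together with some further vertices of $\Gamma_v$. These have total mass at
most $\lambda M\mu(J)$. Hence
\[
 \E[f(I^v)-f(I)]\le M\Bigl(\nabla_v+\lambda\sum_{u\in\Gamma_v}\nabla_u\Bigr).
\]
In the sum over $v$, each $u\in R$ appears $\deg(u)$ times, so that sum is at most
$M\sum_zc_z\nabla_z$. Now apply Lemma~\ref{lem:left} and \eqref{eq:dirichlet}.
\end{proof}

\section{The covariance inequality on both sides}\label{sec:both}

It remains to handle the large weights $c_u$. A vertex of high degree is almost
always blocked, and the next lemma shows that this makes up for its weight. For
$W\subseteq L$, put
\[
 B(W):=\Cov\bigl(f,\one[I\cap W\ne\emptyset]\bigr),
\]
which is nonnegative by FKG.

\begin{lemma}\label{lem:block}
For every $W\subseteq L$,
$\displaystyle(1+\lambda|W|)\,B(W)\le2M\sum_{v\in W}\Cov(f,s_v)$.
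\end{lemma}

\begin{proof}
We may assume that $\E f=0$ and $k:=|W|\ge1$. Let $v\in W$, and let $Q$ be the event
$I\cap(W-v)=\emptyset$. Then $B(W-v)=-\mu(Q)\,\E[f\mid Q]$, and
\[
 B(W)=-\mu(Q)\,\E[f\,(1-s_v)\mid Q]
 =\mu(Q)\,\Cov(f,s_v\mid Q)+\bigl(1-\E[s_v\mid Q]\bigr)\,B(W-v).
\]
By \eqref{eq:delete}, the first term is at most $\Cov(f,s_v)$. By
\eqref{eq:range}, $\E[s_v\mid Q]\ge p:=\lambda/(\lambda+M)$. Thus
\[
 B(W)\le\Cov(f,s_v)+(1-p)\,B(W-v).
\]
Iterating along any ordering $v_0,\dots,v_{k-1}$ of $W$ gives
$B(W)\le\sum_{j<k}(1-p)^j\,\Cov(f,s_{v_j})$. Averaging over the $k$ cyclic shifts of
the ordering,
\[
 B(W)\le\frac1k\sum_{j<k}(1-p)^j\cdot\sum_{v\in W}\Cov(f,s_v)
 \le\min\Bigl\{1,\frac1{pk}\Bigr\}\sum_{v\in W}\Cov(f,s_v).
\]
Finally,
$(1+\lambda k)\min\{1,\frac1{pk}\}\le1+\lambda/p=1+\lambda+M\le2M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
For $u\in R$ we have $P_us_u=1-q+q\,\one[I\cap\Gamma_u\ne\emptyset]$. So, by
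\eqref{eq:dirichlet},
\[
 \Cov(f,s_u)=\E[f\,(s_u-P_us_u)]+\Cov(f,P_us_u)=q\nabla_u+q\,B(\Gamma_u).
\]
Multiply by $c_u$, apply Lemma~\ref{lem:block} with $W=\Gamma_u$, and sum over
$u\in R$. Each $v\in L$ lies in at most $\Delta$ of the sets $\Gamma_u$, and
$\Cov(f,s_v)\ge0$. Adding the contribution of $L$, we get
\[
 \Cov(f,N)\le\mathcal E(f)+(1+2Mq\Delta)\,\Cov(f,|S|).
\]
Since $q\Delta\le M-1$ and $M\ge1$, we have $1+2Mq\Delta\le2M^2-1$.
Corollary~\ref{cor:left} now gives
\[
 \Cov(f,N)\le\bigl(1+(2M^2-1)M\e^{2A}\bigr)\,\mathcal E(f)
 \le2M^3\e^{2A}\,\mathcal E(f)=K\,\mathcal E(f).\qedhere
\]
\end{proof}

\end{document}
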